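# A Short Proof of the Loss and Risk Asymptotics for Kernel Estimators of Density Level Sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qiao (2020) showed that the weighted volume of the symmetric difference between a density level set and its kernel plug-in estimator behaves like an $L^{p+1}$ error of the density estimator on the boundary of the set, both in expectation and in probability. We derive both results from one dominated convergence argument on a line normal to the boundary. The probabilistic tools are Lindeberg's theorem and Rosenthal's inequality, each applied at a single point. The proof needs no empirical process theory, no Berry–Esseen bound and no geometry of the estimated boundary. It also removes the entropy condition on the kernel and all logarithmic conditions on the bandwidth.

## 1. Introduction

Let $f$ be a probability density on $\mathbb R^d$, $d\ge1$, and fix a level $c>0$. The set
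$$\mathcal L=\{x\in\mathbb R^d: f(x)\ge c\}$$
is a basic object in clustering and anomaly detection. Replacing $f$ by a kernel estimator $\hat f$ gives the plug-in estimator $\hat{\mathcal L}=\{\hat f\ge c\}$. Its loss under a weight $g\ge0$ is
$$\lambda_g(\mathcal L\,\Delta\,\hat{\mathcal L})=\int_{\mathcal L\Delta\hat{\mathcal L}}g(y)\,dy,$$
where $\Delta$ denotes the symmetric difference. The usual weights are $1$, $f$ and $|f-c|$.

Suppose that near $\mathcal M=\{f=c\}$ the weight behaves like the $p$th power of the distance to $\mathcal M$. The main theorem of Qiao (2020, Theorem 3.2) says that, to first order,
$$\mathbb E\lambda_g(\mathcal L\,\Delta\,\hat{\mathcal L})\approx\mathbb E\int_{\mathcal M}w\,|\hat f-f|^{p+1}d\mathscr H\approx\int_{\mathcal M}w\,\mathbb E|s_nZ+\beta_{\mathbf h}|^{p+1}d\mathscr H.\tag{1.1}$$
Here $\mathscr H$ is surface measure, $w$ is an explicit positive function, $Z$ is standard normal, and $s_n$ and $\beta_{\mathbf h}$ are the asymptotic standard deviation and bias of $\hat f$ on $\mathcal M$. A companion result (his Theorem 3.1) gives the first approximation without expectations, under a stronger bandwidth condition. Qiao's bandwidth selector is built on the case $p=1$ of (1.1). This paper gives a short common proof of the two theorems.

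Several related expansions are known. Cadre (2006) found the limit of the normalized loss for undersmoothed estimators at almost every level, using the coarea formula and the Berry–Esseen inequality. For $g=f$, Samworth and Wand (2010) expanded the risk for univariate highest density regions. Doss and Weng (2018) treated multivariate level sets and highest density regions with the same weight, under entropy conditions on the kernel. We know of no proof of (1.1) in its full generality other than Qiao's.

The work closest to ours in method is Mason and Polonik (2009, Section 2.5). They first confine the symmetric difference to a shrinking band by a uniform convergence rate. They then compute the limiting variance of a Poissonized loss by magnifying the normal coordinate and applying the central limit theorem and dominated convergence. We borrow this second step. Our identity (2.4) is also the elementary fact behind their formula relating level set losses to $L^p$ norms. Bounding a plug-in risk through pointwise deviation inequalities is familiar from Audibert and Tsybakov (2007) and Rigollet and Vert (2009).

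The simplification comes from two observations. First, one moment of order $p+2$ gives an integrable bound on the whole magnified normal line, so that no shrinking band, and hence no rate in the central limit theorem, is needed. Second, if each normal line is magnified according to its own error scale, then every balance between bias and variance is covered at once, and the errors come out in relative form.

Section 2 fixes the notation and the coordinates near $\mathcal M$. The theorems are stated in Section 3, compared with the original argument in Section 4, and proved in Section 5. The appendix states the two classical probability results that we quote.

## 2. Notation and some geometric facts

Let $X_1,\dots,X_n$ be independent with density $f$, and let $\mathbf h=(h_1,\dots,h_d)$ be a vector of positive bandwidths depending on $n$. Put $N_n=nh_1\cdots h_d$ and $h_{\min}=\min_jh_j$. With $\odot$ the coordinatewise product and $\mathbf h^{-1}$ the coordinatewise inverse,
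$$\hat f(y)=\sum_{i=1}^nY_i(y),\qquad Y_i(y)=N_n^{-1}K\big(\mathbf h^{-1}\odot(y-X_i)\big).$$
We write
$$B_n=\mathbb E\hat f-f,\qquad V_n=\hat f-\mathbb E\hat f,\qquad \mathcal D_n=\mathcal L\,\Delta\,\hat{\mathcal L}.$$
The symbol $\mathscr H$ denotes $(d-1)$-dimensional Hausdorff measure, which is counting measure when $d=1$. Indicators are written $\mathbf I$, and $\Rightarrow$ is convergence in distribution. Constants $C$ may change from line to line, but do not depend on $n$ or on the points considered.

Suppose that $f$ is $C^2$ with bounded gradient, that $0<c<\sup f$, and that $\nabla f\neq0$ on $\mathcal M$. A Lipschitz density vanishes at infinity, so $\mathcal M$ is a nonempty compact $C^2$ hypersurface and $0<\mathscr H(\mathcal M)<\infty$. Define
$$\zeta_x(t)=x+t\,\frac{\nabla f(x)}{\|\nabla f(x)\|},\qquad x\in\mathcal M,\ t\in\mathbb R.$$
The map $(x,t)\mapsto\zeta_x(t)$ is $C^1$, and on $\mathcal M\times\{0\}$ it is injective with isometric differential. By the inverse function theorem and compactness, for every small $\delta>0$ it is a diffeomorphism from $\mathcal M\times(-\delta,\delta)$ onto a bounded open set $U\supset\mathcal M$. Its Jacobian $J$ is continuous with $J(x,0)=1$, and for Borel $\psi\ge0$,
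$$\int_U\psi(y)\,dy=\int_{\mathcal M}\int_{-\delta}^{\delta}\psi(\zeta_x(t))\,J(x,t)\,dt\,d\mathscr H(x).\tag{2.1}$$

For small $\delta$ there are also constants $a_0,\eta>0$ such that
$$\frac{f(\zeta_x(t))-c}{t}\ge2a_0\quad(x\in\mathcal M,\ 0<|t|<\delta),\qquad |f-c|\ge\eta\ \text{ outside }U.\tag{2.2}$$
The first bound holds because $\partial_tf(\zeta_x(t))$ is continuous and equals $\|\nabla f(x)\|$ at $t=0$. The second holds because $\{f\ge c/2\}\setminus U$ is compact and misses $\mathcal M$.

At a point of $\mathcal D_n$ the level $c$ lies between $f$ and $\hat f$, so
$$|f(y)-c|\le|\hat f(y)-f(y)|\qquad(y\in\mathcal D_n).\tag{2.3}$$
Finally, let $\chi(u,v)=|\mathbf I(u\ge0)-\mathbf I(v\ge0)|$ indicate a disagreement of signs. For $a>0$ and $z\in\mathbb R$, the set of $u$ with $\chi(u,au+z)=1$ is an interval with endpoints $0$ and $-z/a$. Hence for $p\ge0$,
$$\int_{\mathbb R}|u|^p\chi(u,au+z)\,du=\frac{|z|^{p+1}}{(p+1)a^{p+1}}.\tag{2.4}$$

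## 3. Main results

### 3.1. Assumptions and comments on them

Fix an integer $\nu\ge2$.

**(F1)** The density $f$ is $C^\nu$, and $f$ and its derivatives up to order $\nu$ are bounded. Moreover $0<c<\sup f$, and $\nabla f\ne0$ on $\mathcal M$.

**(G1)** The weight $g$ is nonnegative and continuous. For some real $p\ge0$ and some bounded positive function $g^{(p)}$ on $\mathcal M$, we have $g(\zeta_x(t))/|t|^p\to g^{(p)}(x)$ as $t\to0$, uniformly in $x\in\mathcal M$.

**(G2)** The weight $g$ is the sum of an integrable function and a bounded function.

**(K1)** $K(z)=\prod_j\tilde K(z_j)$, where $\tilde K$ is bounded and symmetric with $\int(1+|u|^\nu)|\tilde K(u)|\,du<\infty$. The moment $\int u^l\tilde K(u)\,du$ equals $1$ for $l=0$, vanishes for $0<l<\nu$, and equals $\kappa_\nu\neq0$ for $l=\nu$.

**(H)** $\|\mathbf h\|\to0$ and $N_n\to\infty$.

**(H+)** $\|\mathbf h\|\to0$ and $N_nh_{\min}^2\to\infty$.

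**Remark 3.1.**

a) Conditions (F1), (G1) and (K1) follow from those of the same names in Qiao (2020). His entropy and smoothness condition (K2), which we do not assume, implies that $K$ is Lipschitz.

b) For the risk, Qiao assumes among other things that $N_n/\log n\to\infty$. For the loss he assumes $N_n\|\mathbf h\|^4/\log n\to\infty$. In both cases the $h_j$ are of the same order and tend to zero. His conditions therefore imply (H) and (H+), respectively.

c) Qiao defines $\lambda_g$ for integrable $g$ and also uses bounded weights such as $g\equiv1$. Condition (G2) makes this convention explicit and covers both cases. Some such restriction is necessary for the risk. Take $d=1$, let $f$ and $K$ be the standard normal density $\phi$, and let $g(y)=e^{y^4}$, which satisfies (G1) with $p=0$. If $h\le\min\{1,\phi(1)/c\}$, then $\hat f(y)\ge c$ whenever all observations lie within $h$ of $y$. This event has probability at least $\{2h\phi(|y|+1)\}^n$, so the risk is infinite.

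### 3.2. Asymptotic expressions for the loss and the risk

For $x\in\mathcal M$ define
$$w(x)=\frac{g^{(p)}(x)}{(p+1)\|\nabla f(x)\|^{p+1}},\qquad s_n=\Big(\frac{c\|K\|_2^2}{N_n}\Big)^{1/2},\qquad\beta_{\mathbf h}(x)=\frac{\kappa_\nu}{\nu!}\sum_{k=1}^dh_k^\nu\,\partial_k^\nu f(x),$$
and let
$$T_n=\int_{\mathcal M}w(x)\,|\hat f(x)-f(x)|^{p+1}d\mathscr H(x).$$
As a uniform limit of continuous functions, $g^{(p)}$ is continuous, and so is $w$.

**Theorem 3.1.** *Assume (F1), (G1), (K1) and (H+). If (G2) holds, or if $K$ is Lipschitz, then*
$$\lambda_g(\mathcal L\,\Delta\,\hat{\mathcal L})=T_n\{1+o_p(1)\}.$$

Only the minimal bandwidth condition is needed for the expectation.

**Theorem 3.2.** *Assume (F1), (G1), (G2), (K1) and (H). Then*
$$\mathbb E\lambda_g(\mathcal L\,\Delta\,\hat{\mathcal L})=\mathbb ET_n\,\{1+o(1)\}.\tag{3.1}$$
*Moreover, with $Z$ standard normal, each of $\mathbb E\lambda_g(\mathcal L\,\Delta\,\hat{\mathcal L})$ and $\mathbb ET_n$ equals*
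$$\int_{\mathcal M}w(x)\,\mathbb E|s_nZ+\beta_{\mathbf h}(x)|^{p+1}d\mathscr H(x)+o\big(s_n^{p+1}+\|\mathbf h\|^{\nu(p+1)}\big).\tag{3.2}$$

**Remark 3.2.**

a) By Remark 3.1, these results contain Theorems 3.1 and 3.2 of Qiao (2020). Both assertions of the latter follow from (3.2). The relative statement (3.1) says more when $\beta_{\mathbf h}$ vanishes on $\mathcal M$ and $s_n=o(\|\mathbf h\|^\nu)$, since the remainder in (3.2) may then exceed the integral.

b) For the excess risk, $g=f^r|f-c|$ with $r\ge0$, we have $p=1$ and $g^{(1)}=c^r\|\nabla f\|$. Then (3.2) reads
$$\frac{c^r}{2}\int_{\mathcal M}\frac{s_n^2+\beta_{\mathbf h}(x)^2}{\|\nabla f(x)\|}\,d\mathscr H(x)+o(s_n^2+\|\mathbf h\|^{2\nu}).$$
The integral is the criterion minimized by Qiao's optimal bandwidth.

## 4. Discussion

The original proof of the risk expansion restricts the integral to a band of width of order $s_n\sqrt{\log n}+\|\mathbf h\|^\nu$. For this it uses the uniform rate of Einmahl and Mason (2005) and a Hausdorff distance bound of Cuevas et al. (2006). Three remainders are then estimated on the band, one of them by the nonuniform Berry–Esseen theorem. A moment approximation of Horváth (1991) handles $\mathbb ET_n$ separately. The loss has a different proof, which rests on the normal compatibility of $\mathcal M$ and $\{\hat f=c\}$ (Chen et al., 2017).

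Here Lemma 5.2 and the bound (5.4) replace all of these steps. The tube $U$ does not shrink, and the set $\{\hat f=c\}$ never appears. In particular, discontinuous kernels and bandwidths of different orders are allowed. The bound (5.4) also controls the expected loss far from $\mathcal M$, which almost sure confinement to a band does not do by itself (see Remark 3.1 c)).

Like the original theorems, ours give no rate for the remainders. We do not revisit Qiao's results on the data-driven choice of $\mathbf h$.

## 5. Proofs

Throughout, (F1), (G1), (K1) and (H) are in force, and $n$ is large. Note that (H+) implies (H) and $s_n=o(h_{\min})$. The first lemma collects standard facts about kernel estimators.

**Lemma 5.1.**

*(a) $\|B_n\|_\infty\to0$, $\|\nabla B_n\|_\infty\to0$, and $\sup_{\mathcal M}|B_n-\beta_{\mathbf h}|=o(\|\mathbf h\|^\nu)$.*

*(b) There are functions $\varphi_n$ with $\|\varphi_n\|_1+\|\varphi_n\|_\infty\le C$ such that $\mathbb E|V_n(y)|^m\le C_ms_n^m\varphi_n(y)$ for all $y\in\mathbb R^d$ and all real $m\ge2$.*

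*(c) If $y_n\to x_0\in\mathcal M$, then $V_n(y_n)/s_n\Rightarrow Z$.*

*(d) If $\|y_n-x_n\|=o(h_{\min})$, then $\mathbb E|V_n(y_n)-V_n(x_n)|^2=o(s_n^2)$.*

**Proof.** (a) By the symmetry of $K$,
$$B_n(y)=\int K(z)\{f(y+\mathbf h\odot z)-f(y)\}\,dz,$$
and the same formula with $\nabla f$ in place of $f$ gives $\nabla B_n$. Both are uniformly $O(\|\mathbf h\|)$, because $f$ and $\nabla f$ are Lipschitz.

For $y\in\mathcal M$, expand $f$ to order $\nu$. By (K1), the polynomial part integrates to $\beta_{\mathbf h}(y)$. The remainder contributes at most
$$C\|\mathbf h\|^\nu\int|K(z)|\,\|z\|^\nu\,\omega(\|\mathbf h\|\|z\|)\,dz,$$
where $\omega(\rho)$ is the largest oscillation of a $\nu$th order partial derivative of $f$ on a ball of radius $\rho$ centered on $\mathcal M$. The function $\omega$ is bounded and tends to $0$ at $0$, so this integral tends to $0$.

(b) Put $\varphi_n(y)=n\mathbb E|Y_1(y)|=\int|K(z)|f(y+\mathbf h\odot z)\,dz$. Then $\|\varphi_n\|_1=\|K\|_1$ and $\|\varphi_n\|_\infty\le\|K\|_1\|f\|_\infty$. Since $|Y_1|\le Cs_n^2$ and $s_n\le1$, for $k\ge2$ we have
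$$n\mathbb E|Y_1(y)-\mathbb EY_1(y)|^k\le2^k(Cs_n^2)^{k-1}\varphi_n(y)\le C_ks_n^k\varphi_n(y).$$
Insert the cases $k=2$ and $k=m$ into Rosenthal's inequality (Lemma 6.1), and use $\varphi_n^{m/2}\le C_m\varphi_n$.

(c) By dominated convergence and $f(x_0)=c$,
$$\operatorname{Var}V_n(y_n)=N_n^{-1}\int K(z)^2f(y_n+\mathbf h\odot z)\,dz+O(1/n)=s_n^2\{1+o(1)\}.$$
The centered summands of $V_n(y_n)/s_n$ are bounded by $Cs_n\to0$, so Lindeberg's theorem (Lemma 6.2) applies.

(d) The expectation is at most
$$n\mathbb E|Y_1(y_n)-Y_1(x_n)|^2\le N_n^{-1}\|f\|_\infty\big\|K\big(\cdot+\mathbf h^{-1}\odot(y_n-x_n)\big)-K\big\|_2^2,$$
and translation is continuous in $L^2$. $\square$

We now consider the loss on one normal line. Let $G(x,t)=g(\zeta_x(t))J(x,t)$ for $0<|t|<\delta$, and $G(x,t)=0$ otherwise. By (G1), we can fix $\delta$ so small that (2.1) and (2.2) hold and
$$G(x,t)\le C|t|^p,\qquad G(x,t)/|t|^p\to g^{(p)}(x)\ \text{ uniformly on $\mathcal M$ as }t\to0.\tag{5.1}$$
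For $x\in\mathcal M$, define the loss on the normal line through $x$, its linearization, and the Gaussian approximation to their means:
$$\Lambda_n(x)=\int_{\mathbb R}G(x,t)\,\mathbf I(\zeta_x(t)\in\mathcal D_n)\,dt,$$
$$\Lambda_n^*(x)=w(x)|\hat f(x)-f(x)|^{p+1},\qquad\mu_n(x)=w(x)\,\mathbb E|s_nZ+B_n(x)|^{p+1}.$$

**Lemma 5.2.** *The following hold uniformly in $x\in\mathcal M$.*

*(a) $\mathbb E\Lambda_n(x)/\mu_n(x)\to1$ and $\mathbb E\Lambda_n^*(x)/\mu_n(x)\to1$.*

*(b) Under (H+), $\mathbb E|\Lambda_n(x)-\Lambda_n^*(x)|/\mu_n(x)\to0$.*

*(c) If $\varepsilon_n\to0$, then $\mathbb P\{\Lambda_n^*(x)\le\varepsilon_n\mu_n(x)\}\to0$.*

**Proof.** It suffices to show that, for any points $x_n\in\mathcal M$, every subsequence has a further subsequence along which the assertions hold at $x=x_n$. Put
$$r_n=s_n+|B_n(x_n)|,$$
so that $r_n\to0$. By compactness we may assume that
$$x_n\to x_0,\qquad s_n/r_n\to\sigma,\qquad B_n(x_n)/r_n\to b.$$
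Let $W=\sigma Z+b$. Since $\sigma+|b|=1$, we have $W\ne0$ almost surely, and
$$r_n^{-p-1}\mu_n(x_n)\to\mu:=w(x_0)\,\mathbb E|W|^{p+1}>0.\tag{5.2}$$

*Step 1: rescaling.* Let $a_n=\|\nabla f(x_n)\|$ and $a=\|\nabla f(x_0)\|$. For $u\in\mathbb R$ put
$$y_n(u)=\zeta_{x_n}(r_nu),\qquad A_n(u)=\frac{\hat f(y_n(u))-c}{r_n},\qquad A_n^*(u)=a_nu+A_n(0).$$
For fixed $u$ we have $f(y_n(u))-c=a_nr_nu+O(r_n^2)$. Lemma 5.1(a) gives $B_n(y_n(u))=B_n(x_n)+o(r_n)$. Therefore
$$A_n(u)=au+b+V_n(y_n(u))/r_n+o(1),\tag{5.3}$$
with a nonrandom $o(1)$. By Lemma 5.1(c), each of $A_n(u)$ and $A_n^*(u)$ converges in distribution to $au+W$.

Define
$$F_n(u)=r_n^{-p}G(x_n,r_nu)\,\chi(u,A_n(u)),\qquad F_n^*(u)=g^{(p)}(x_n)|u|^p\chi(u,A_n^*(u)).$$
By (2.2), $f(y_n(u))-c$ has the sign of $u$ when $|r_nu|<\delta$. For such $u$, then, $\chi(u,A_n(u))=\mathbf I(y_n(u)\in\mathcal D_n)$. The substitution $t=r_nu$ and the identity (2.4) give, respectively,
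$$r_n^{-p-1}\Lambda_n(x_n)=\int F_n(u)\,du,\qquad r_n^{-p-1}\Lambda_n^*(x_n)=\int F_n^*(u)\,du.$$

*Step 2: domination.* Suppose $F_n(u)\ne0$ and write $y=y_n(u)$. By (2.2) and (2.3),
$$2a_0r_n|u|\le|\hat f(y)-f(y)|\le|V_n(y)|+|B_n(x_n)|+\|\nabla B_n\|_\infty r_n|u|.$$
Once $\|\nabla B_n\|_\infty\le a_0$, this yields
$$a_0|u|\le1+|V_n(y)|/s_n.$$
If $F_n^*(u)\ne0$, then $a_n|u|\le|A_n(0)|$. Since $a_n\ge2a_0$, the last display then holds with $y=x_n$. Markov's inequality, Lemma 5.1(b) with $m=p+2$, and (5.1) now give
$$\mathbb EF_n(u)+\mathbb EF_n^*(u)\le C|u|^p\min\{1,|u|^{-p-2}\}\le C\min\{1,u^{-2}\}.$$
This bound is integrable over $\mathbb R$.

*Step 3: passage to the limit.* Fix $u\neq0$ with $\mathbb P(au+W=0)=0$. This excludes at most two values of $u$. By (5.1), the factors multiplying $\chi$ in $F_n(u)$ and $F_n^*(u)$ both tend to $g^{(p)}(x_0)|u|^p$. The bounded function $\chi(u,\cdot)$ is continuous except at $0$. Hence $\mathbb EF_n(u)$ and $\mathbb EF_n^*(u)$ both tend to
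$$g^{(p)}(x_0)|u|^p\,\mathbb E\chi(u,au+W).$$
By Tonelli's theorem and (2.4), this function of $u$ has integral $\mu$. Dominated convergence and (5.2) prove (a).

For (b), note that by (5.3),
$$A_n(u)-A_n^*(u)=\{V_n(y_n(u))-V_n(x_n)\}/r_n+o(1).$$
This tends to $0$ in probability. If $\sigma=0$, that follows from Lemma 5.1(b) with $m=2$. If $\sigma>0$, it follows from Lemma 5.1(d), because then $\|y_n(u)-x_n\|=O(s_n)=o(h_{\min})$. Thus
$$(A_n(u),A_n^*(u))\Rightarrow(au+W,\ au+W),$$
and the probability that $\chi(u,A_n(u))\ne\chi(u,A_n^*(u))$ tends to $0$. It follows that $\mathbb E|F_n(u)-F_n^*(u)|\to0$. Dominated convergence and (5.2) prove (b).

Finally, $A_n(0)\Rightarrow W$ and (5.2) give $\Lambda_n^*(x_n)/\mu_n(x_n)\Rightarrow|W|^{p+1}/\mathbb E|W|^{p+1}$. The limit is almost surely positive, which proves (c). $\square$

It remains to integrate over $\mathcal M$. Let $R_n=\int_{\mathcal M}\mu_n\,d\mathscr H$. By symmetry and convexity, $\mathbb E|s_nZ+B_n(x)|^{p+1}\ge\mathbb E|s_nZ|^{p+1}$, so $s_n^{p+1}\le CR_n$.

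By (2.2), (2.3) and Lemma 5.1(a), we have $|V_n|\ge\eta/2$ on $\mathcal D_n\setminus U$. Under (G2), Lemma 5.1(b) therefore gives
$$\mathbb E\lambda_g(\mathcal D_n\setminus U)\le C\int g\,\mathbb E|V_n|^{p+2}\,dy\le Cs_n^{p+2}\int g\varphi_n\,dy=O(s_n^{p+2})=o(R_n).\tag{5.4}$$
Also, by (2.1) and the definition of $T_n$,
$$\lambda_g(\mathcal D_n)=\int_{\mathcal M}\Lambda_n\,d\mathscr H+\lambda_g(\mathcal D_n\setminus U),\qquad T_n=\int_{\mathcal M}\Lambda_n^*\,d\mathscr H.\tag{5.5}$$

**Proof of Theorem 3.1.** Suppose first that (G2) holds. Lemma 5.2(b), (5.4) and (5.5) give $\mathbb E|\lambda_g(\mathcal D_n)-T_n|=o(R_n)$. Choose positive $\varepsilon_n\to0$ so slowly that this expectation is still $o(\varepsilon_nR_n)$, and let
$$S_n=\int_{\mathcal M}\mu_n\,\mathbf I(\Lambda_n^*\le\varepsilon_n\mu_n)\,d\mathscr H.$$
Then $T_n\ge\varepsilon_n(R_n-S_n)$, while $\mathbb ES_n=o(R_n)$ by Lemma 5.2(c). So $T_n\ge\varepsilon_nR_n/2$ with probability tending to one. Markov's inequality now gives $\lambda_g(\mathcal D_n)/T_n\to1$ in probability.

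Suppose instead that $K$ is Lipschitz. The case just proved applies to the bounded weight $\min\{g,\sup_Ug\}$, which agrees with $g$ on $U$. It is therefore enough to show that $\mathcal D_n\subset U$ with probability tending to one.

If this inclusion fails, then $|V_n|\ge\eta/2$ at some point. Since $V_n$ has Lipschitz constant at most $Ch_{\min}^{-d-1}$, we then have $|V_n|\ge\eta/4$ on a ball of radius $h_{\min}^{d+1}/C$. With $m=d(d+1)$, this forces $\int|V_n|^m\,dy\ge h_{\min}^m/C$. By Markov's inequality and Lemma 5.1(b), the last event has probability at most $C(s_n/h_{\min})^m\to0$. $\square$

**Proof of Theorem 3.2.** Lemma 5.2(a), (5.4) and (5.5) show that $\mathbb E\lambda_g(\mathcal D_n)$ and $\mathbb ET_n$ both equal $R_n\{1+o(1)\}$. This proves (3.1).

Let $\tilde R_n$ be the integral in (3.2). Minkowski's inequality in $L^{p+1}(\mathbb P\otimes w\,d\mathscr H)$ and Lemma 5.1(a) give
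$$\big|R_n^{1/(p+1)}-\tilde R_n^{1/(p+1)}\big|\le C\sup_{\mathcal M}|B_n-\beta_{\mathbf h}|=o(\|\mathbf h\|^\nu).$$
Both roots are $O(s_n+\|\mathbf h\|^\nu)$. Hence $R_n\{1+o(1)\}=\tilde R_n+o(s_n^{p+1}+\|\mathbf h\|^{\nu(p+1)})$, which is (3.2). $\square$

## 6. Appendix

The proof of Lemma 5.1 quotes the following two classical results.

**Lemma 6.1** (Rosenthal, 1970). *For each real $m\ge2$ there is a constant $C_m$ such that, for all independent centered random variables $\xi_1,\dots,\xi_n$,*
$$\mathbb E\Big|\sum_i\xi_i\Big|^m\le C_m\Big\{\Big(\sum_i\mathbb E\xi_i^2\Big)^{m/2}+\sum_i\mathbb E|\xi_i|^m\Big\}.$$

**Lemma 6.2** (a case of Lindeberg's theorem; Billingsley, 1995, Theorem 27.2). *For each $n$, let $\xi_{n1},\dots,\xi_{nn}$ be independent and centered. Suppose that $|\xi_{ni}|\le\gamma_n$ for constants $\gamma_n\to0$, and that $\sum_i\mathbb E\xi_{ni}^2\to1$. Then $\sum_i\xi_{ni}\Rightarrow Z$.*
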